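\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathbf U}
\newcommand{\W}{\mathbf W}
\newcommand{\fu}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\Cat}{\mathfrak C}
\newcommand{\CO}{\mathcal O}
\newcommand{\Og}{\mathcal O_{\check G}}
\newcommand{\Ag}{\mathcal A_G}
\newcommand{\ag}{\mathfrak a_G}
\newcommand{\Catg}{\mathfrak C(\Ag,\Og)}
\newcommand{\Fr}{\on{Fr}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\fmod}{\textup{-mod}}
\newcommand{\Mod}{\textup{-Mod}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A short proof of the Arkhipov--Gaitsgory equivalence]
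{A short proof of the Arkhipov--Gaitsgory equivalence for the small quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{}
A semi-simple group $G$ and a root of unity of even order give rise to
Lusztig's quantum group $\U_\ell$ and to its finite-dimensional subalgebra
$\fu_\ell$. The quantum Frobenius makes the ring $\Og$ of functions on the
Langlands dual group into an algebra in the category of $\U_\ell$-modules.
Modules over this algebra are also called Hecke eigen-objects. Arkhipov and
Gaitsgory proved that taking the fiber at $1\in\check G$ identifies them with
$\fu_\ell$-modules (\cite{AG}, Theorem 2.4). This note gives a short and
elementary proof of their theorem.

\subsection{}
The proof in \cite{AG} compares the fiber functor with induction from
$\fu_\ell$ to $\U_\ell$. It imports two substantial facts: induction is exact
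(\cite{APW}, \cite{AP}), and every irreducible $\fu_\ell$-module extends to
$\U_\ell$. These are used to present $\fu_\ell^*$ as an explicit quotient of
the quantum function algebra. One then applies a descent theorem, which is a
form of Takeuchi's equivalence \cite{Ta}. The second variant of the proof in
\cite{AG}, based on faithful flatness, needs the same presentation of
$\fu_\ell^*$.

Negron \cite{Ne1}, \cite{Ne2} has extended the theorem to all roots of unity
and to braided structures. His treatment also passes through the irreducible
modules and the exactness of induction (\cite{Ne2}, Lemma 12.3 and Proposition
12.5). When the small quantum group is a normal Hopf subalgebra, the hypothesis
of Takeuchi's theorem can be obtained from Hopf--Galois theory instead
(\cite{KT}, \cite{Sch}). At even order, however, $\fu_\ell$ is in general only
a coideal subalgebra.

\subsection{}
Our proof uses no induction functor, no flatness, no descent theorem and no
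information about irreducible modules. It runs as follows.

Maps between the free objects $\Og\otimes N$ are the same as $\fu_\ell$-linear
maps between their fibers. The regular $\fu_\ell$-module is a direct summand of
one such fiber, so it is the fiber of a direct summand $Q$ of a free object. A
few lines show that $Q$ is a projective generator, and the theorem becomes a
Morita equivalence. The exactness of induction and the presentation of
$\fu_\ell^*$ come out as corollaries.

\subsection{}
Sect.~1 fixes the notation and lists the standard facts that we quote.

Sect.~2 states the theorem, together with a version for any Hopf algebra
satisfying two conditions.

Sect.~3 proves the general version and then checks the two conditions for
quantum groups.

Sect.~4 derives the corollaries just mentioned.

\subsection{Attributions}
The theorem and the fiber functor are from \cite{AG}. Lemma \ref{ff} is
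equivalent to the formula $\Ind\Res(N)\simeq\Og\otimes N$ used there.
Proposition \ref{normal} is Proposition 1.5 of \cite{AG}, where it is credited
to Lusztig; we prove it in full, following their sketch for the second half.
Recognizing a module category by a projective generator goes back to Morita,
Gabriel and Mitchell.

Proposition \ref{summand} combines two classical devices. One is the use of a
lowest weight vector tensored with a highest weight vector, cf. \cite{Lu},
Ch.~23 and \cite{Ja}, Ch.~5. The other is the self-injectivity of
finite-dimensional Hopf algebras \cite{LS}, for which we recall a standard
argument, cf. \cite{EGNO}, Sect.~6.1. The theorem of \cite{LS} also underlies
\cite{KT} and \cite{Sch}. Our condition (B) is close to the extension property
of comodules that Skryabin relates to flatness (\cite{Sk}, Theorem 4.6).

The contribution of this note is the construction of $Q$ and the argument of
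Proposition \ref{progen}, which make these ingredients sufficient.

\section{Quantum groups}

\subsection{Root data}
We keep the conventions of \cite{AG}. The group $G$ is semi-simple and
simply-connected, with Cartan torus $T$, weight lattice $X$ and coroot lattice
$Y$. The simple roots and coroots are $\alpha_i$ and $\check\alpha_i$, $i\in I$.
Put $a_{ij}=\langle\check\alpha_i,\alpha_j\rangle$, and let $d_i\in\{1,2,3\}$
be the minimal integers that make $d_ia_{ij}$ symmetric.

Let $\ell$ be an even number divisible by all the $d_i$, and let $\zeta$ be a
primitive $2\ell$-th root of unity. Put $\ell_i=\ell/d_i$ and
$\zeta_i=\zeta^{d_i}$, so that $\zeta_i^{\ell_i}=-1$. In \cite{AG} the number
$\ell$ is taken sufficiently large. We need only $\ell_i\geq2$ and
$\ell_i>-a_{ij}$ for all $i,j$.

Define $\phi:Y\hookrightarrow X$ by $\phi(\check\alpha_i)=\ell_i\alpha_i$. Then
$\langle\check\alpha_i,\phi(\mu)\rangle=\ell_i\langle\mu,\alpha_i\rangle$. Let
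$Z\subset T$ be the common kernel of the characters in $\phi(Y)$. This is a
finite group, and a weight is trivial on $Z$ exactly when it lies in $\phi(Y)$.

\subsection{The big quantum group} \label{big}
Let $\U_\ell$ be Lusztig's divided power algebra at $\zeta$. It is generated by
$E_i,F_i,E_i^{(\ell_i)},F_i^{(\ell_i)}$, group-like elements $K_t$ for $t\in T$,
and the toral binomials. We identify $t$ with $K_t$ and write $K_i$ for
$\check\alpha_i(\zeta_i)$. We have
$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(\zeta_i-\zeta_i^{-1})$ and
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$

The category $\U_\ell\fmod$ consists of the finite-dimensional $X$-graded
modules $N=\bigoplus N_\lambda$, where the toral elements act on $N_\lambda$ by
the standard scalars; in particular $K_t$ acts by $\lambda(t)$. The matrix
coefficients of these modules span the quantum function algebra $\Ag$.

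We quote three facts from \cite{Lu}.

\smallskip
\noindent(a) \emph{Commutation relations} (3.1.9 and 23.1.3). For $i\ne j$ the
elements $E_i^{(a)}$ and $F_j^{(b)}$ commute. On vectors of weight $\lambda$,
$$E_i^{(a)}F_i^{(b)}=\sum_{t=0}^{\min(a,b)}
\qbin{a-b+\langle\check\alpha_i,\lambda\rangle}{t}_{\zeta_i}
F_i^{(b-t)}E_i^{(a-t)}.$$

\noindent(b) \emph{Higher Serre relations} (7.1.5). For $i\neq j$ and
$m>-a_{ij}$,
$$\sum_{r+s=m}(-1)^r\zeta_i^{\,r(1-a_{ij}-m)}E_i^{(r)}E_jE_i^{(s)}=0,$$
and the same holds with $F$ in place of $E$.

\smallskip
\noindent(c) \emph{Weyl modules} (3.5.6 and 19.3). For dominant $\lambda$, the
module $\W(\lambda)\in\U_\ell\fmod$ has a vector $\eta_\lambda$ of weight
$\lambda$ killed by the $E_i$. The map $y\mapsto y\eta_\lambda$ is injective on
the part of $\U_\ell^-$ of weight $-\sum n_i\alpha_i$, provided that
$n_i\le\langle\check\alpha_i,\lambda\rangle$ for all $i$. (The defining
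relations $F_i^{\langle\check\alpha_i,\lambda\rangle+1}\eta_\lambda=0$ of the
generic module do not affect these weights.) Exchanging $E$ and $F$ gives a
module $\W'(\lambda)$ with a lowest vector $\xi_\lambda$ of weight $-\lambda$
and the analogous property for $\U_\ell^+$.

\subsection{The quantum Frobenius} \label{frob}
The dual group $\check G$ is adjoint, with root lattice $Y$. Let $e_i,f_i,h_i$
be the Chevalley generators of its Lie algebra $\check{\mathfrak g}$. Lusztig's
functor $\Fr^*:\check G\fmod\to\U_\ell\fmod$ (\cite{Lu}, 35.1.9) keeps the
underlying space of $V$ and gives $V_\mu$ the weight $\phi(\mu)$. The elements
$E_i,F_i$ act by zero, while $E_i^{(\ell_i)},F_i^{(\ell_i)}$ act by $e_i,f_i$.
This identifies $\Og$ with the Hopf subalgebra of $\Ag$ spanned by the matrix
coefficients of the modules $\Fr^*(V)$.

\medskip
\noindent\emph{Remark.}
Some $\ell_i$ is odd if $\ell\equiv2\pmod4$ and the Dynkin diagram has a double
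edge. In that case the target of Lusztig's homomorphism is a sign-twisted form
of the enveloping algebra (cf. \cite{Lu}, 33.2), and the formulas above must be
read with signs. Order $I$ and define characters $\sigma_i$ of $Y$ by
$\sigma_i(\check\alpha_j)=(-1)^{\ell_ja_{ij}}$ for $j<i$ and
$\sigma_i(\check\alpha_j)=1$ for $j\geq i$. Let $E_i^{(\ell_i)}$ and
$F_i^{(\ell_i)}$ act on $V_\mu$ by $\sigma_i(\mu)e_i$ and
$(-1)^{\ell_i(k-1)}\sigma_i(\mu)f_i$, where $k=\langle\mu,\alpha_i\rangle$.
Since
$\sigma_i(\check\alpha_j)\sigma_j(\check\alpha_i)=(-1)^{\ell_ja_{ij}}$, the
relations $[e_i,f_j]=\delta_{ij}h_i$ are then equivalent to
\begin{equation}\label{chev}
[E_i^{(\ell_i)},F_j^{(\ell_j)}]=\delta_{ij}(-1)^{\ell_i(k-1)}k
\quad\text{on }V_\mu.
\end{equation}
All these signs are $+1$ when the $\ell_i$ are even. In every case $\Og$ carries
the product induced from $\Ag$. We never use its commutativity, so the proof
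covers odd $\ell_i$ as well.

\subsection{The small quantum group} \label{small}
The subalgebra $\fu_\ell\subset\U_\ell$ is generated by the elements $K_iE_i$,
$F_i$ and the group $Z$. Every character in $\phi(Y)$ takes the value $\pm1$ on
$K_i$, so $K_i^2\in Z$. Since
$\Delta(K_iE_i)=K_iE_i\otimes K_i+K_i^2\otimes K_iE_i$, it follows that
$$\Delta(\fu_\ell)\subset\fu_\ell\otimes\U_\ell.$$

Let $\fu^+$ and $\fu^-$ be the subalgebras generated by the $E_i$ and by the
$F_i$. They are finite-dimensional (\cite{Lu}, Chs.~35--36), and so is
$\fu_\ell$. Comodules over the coalgebra $\ag=\fu_\ell^*$ are therefore the
same as arbitrary $\fu_\ell$-modules. We denote their category by
$\fu_\ell\Mod$.

\section{The main result}

\subsection{The category $\Catg$} \label{cat}
We write $\Delta(x)=x_1\otimes x_2$, omitting the summation sign, and denote
the counit and the antipode by $\epsilon$ and $S$. Matrix coefficients are
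functions on $\U_\ell$, with product and $\U_\ell$-action
$$(fg)(y)=f(y_1)g(y_2),\qquad (xf)(y)=f(yx).$$

An object of $\Catg$ is a $\U_\ell$-module $M$ that is a union of objects of
$\U_\ell\fmod$ (that is, an $\Ag$-comodule), together with a left action of
$\Og$ such that
$$x(fm)=(x_1f)(x_2m)\qquad\text{for }x\in\U_\ell,\ f\in\Og,\ m\in M.$$
Morphisms respect both actions.

If $x\in\fu_\ell$, then $x_1\in\fu_\ell$ acts on $\Og$ by $\epsilon(x_1)$, so
$x(fm)=f(xm)$. Let $\m\subset\Og$ be the ideal of functions vanishing at $1$.
Then the \emph{fiber}
$$\Psi(M)=M/\m M$$
is a $\fu_\ell$-module. This is the functor denoted $\underline{\Res}$ in
\cite{AG}.

\begin{thm}[Arkhipov--Gaitsgory] \label{main}
The functor $\Psi:\Catg\to\fu_\ell\Mod$ is an equivalence. An object $M$ is
finitely generated over $\Og$ if and only if $\Psi(M)$ is finite-dimensional.
\end{thm}

\subsection{The general setting} \label{setting}
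Let $\U$ be a Hopf algebra with bijective antipode. Let $\U\fmod$ be a full
subcategory of its finite-dimensional modules that contains $\CC$ and is closed
under finite sums, subquotients, tensor products and both duals. Let
$\fu\subset\U$ be a finite-dimensional subalgebra with
$\Delta(\fu)\subset\fu\otimes\U$. The tensor product of a $\fu$-module with a
$\U$-module, in this order, is then a $\fu$-module. We write $N^\fu$ for the
subspace of $N$ on which $\fu$ acts by $\epsilon$.

Call $V\in\U\fmod$ \emph{$\fu$-trivial} if $V^\fu=V$. For such $V$ and any
$\U$-module $M$,
\begin{equation}\label{second}
x(v\otimes m)=v\otimes xm\qquad\text{for }x\in\fu,\ v\in V,\ m\in M.
\end{equation}
The identities $x_1S(x_2)=\epsilon(x)=S^{-1}(x_2)x_1$ show that $S(x)$ and
$S^{-1}(x)$ also act on $V$ by $\epsilon(x)$. Hence the $\fu$-trivial modules
are closed under tensor products and both duals, and their matrix coefficients
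span a Hopf algebra $\CO$ with bijective antipode. As a $\U$-module, $\CO$ is a
union of $\fu$-trivial modules.

Define the category $\Cat$ and the functor $\Psi:\Cat\to\fu\Mod$ as in
Sect.~\ref{cat}, with $\CO$ in place of $\Og$. We impose two conditions.

\begin{itemize}
\item[(A)] For every $N\in\U\fmod$, the subspace $N^\fu$ is a $\U$-submodule.
\item[(B)] The left regular $\fu$-module is a direct summand of the restriction
of some $N_0\in\U\fmod$.
\end{itemize}

\begin{thm} \label{gener}
If {\em(A)} and {\em(B)} hold, then $\Psi:\Cat\to\fu\Mod$ is an equivalence. It
matches the objects that are finitely generated over $\CO$ with the
finite-dimensional $\fu$-modules.
\end{thm}

\section{Proof of the main theorem}

We begin with Theorem \ref{gener}. Quantum groups return in
Sect.~\ref{verify}.

\subsection{Free objects}
The category $\Cat$ is abelian. Its kernels, cokernels and direct sums are
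those of the underlying vector spaces, and $\Psi$ preserves cokernels and
direct sums.

For $M\in\Cat$ and $N\in\U\fmod$, the product $M\otimes N$ lies in $\Cat$, with
$\CO$ acting on the first factor, and $\Psi(M\otimes N)=\Psi(M)\otimes N$. We
call the objects $\CO\otimes N$ \emph{free}. They are finitely generated over
$\CO$, and
$$\Psi(\CO\otimes N)=N,\qquad \Hom_\Cat(\CO\otimes N,M)=\Hom_\U(N,M).$$
In particular, any finite subset of $M$ lies in the image of a map from a free
object.

We will also use the isomorphism of $\fu$-modules
\begin{equation}\label{free}
\fu^{\oplus\dim N}\simeq\fu\otimes N.
\end{equation}
To define it, regard the left side as $\fu\otimes N$ with $\fu$ acting on the
first factor alone. The map is $x\otimes n\mapsto x_1\otimes x_2n$, and its
inverse is $x\otimes n\mapsto x_1\otimes S(x_2)n$.

\begin{lem} \label{ff}
The functor $\Psi$ is fully faithful on free objects, and hence on their direct
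summands.
\end{lem}

\begin{proof}
For $N,N'\in\U\fmod$, let $H=\Hom_\CC(N,N')$, with the action
$x\cdot g=x_1\,g\,S(x_2)$. Then $H^\fu=\Hom_\fu(N,N')$. Indeed, let $x\in\fu$,
so that $x_1\in\fu$. If $g$ is $\fu$-linear, then
$x\cdot g=g\,x_1S(x_2)=\epsilon(x)g$. If $g$ is $\fu$-invariant, then
$xg=(x_1\cdot g)x_2=gx$.

By (A), $H^\fu$ is a $\fu$-trivial object of $\U\fmod$. Using \eqref{second} in
the last step, we get
$$\Hom_\Cat(\CO\otimes N,\CO\otimes N')=\Hom_\U(N,\CO\otimes N')
=(\CO\otimes H)^\U=(\CO\otimes H^\fu)^\U.$$
View the elements of $\CO\otimes H^\fu$ as functions $\varphi:\U\to H^\fu$.
Then $\Psi$ is the map $\varphi\mapsto\varphi(1)$. The action is
$(x\varphi)(y)=x_2\varphi(yx_1)$, so $\varphi$ is invariant if and only if
$\varphi(yx)=S^{-1}(x)\varphi(y)$ for all $x,y$. Thus each $g\in H^\fu$ is the
value at $1$ of exactly one invariant function, namely
$x\mapsto S^{-1}(x)\cdot g$. This function lies in $\CO\otimes H^\fu$, since
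$\CO$ contains the matrix coefficients of $H^\fu$ and is stable under $S^{-1}$.
\end{proof}

\begin{lem} \label{simple}
The object $\CO\in\Cat$ is irreducible.
\end{lem}

\begin{proof}
Let $J\subset\CO$ be a non-zero $\U$-stable left ideal. Translating a non-zero
element, we find $f\in J$ with $f(1)=1$. Write $f(yx)=\sum f'_k(y)f''_k(x)$
with $f'_k,f''_k\in\CO$ and the $f''_k$ linearly independent. Since $xf\in J$
for all $x$, each $f'_k$ lies in $J$. Hence $1=\sum S^{-1}(f''_k)f'_k\in J$.
\end{proof}

\subsection{The projective generator}
By (B), $\fu$ is the image of a $\fu$-linear idempotent on $N_0$. By Lemma
\ref{ff}, this idempotent lifts to an idempotent of $\CO\otimes N_0$. Let $Q$
be the image of the lift. Then $Q$ is finitely generated over $\CO$, and
$$\Psi(Q)=\fu.$$

\begin{prop} \label{progen}
The object $Q$ is a projective generator of $\Cat$.
\end{prop}

\begin{proof}
Let $M\to Q$ be a surjection. Since $Q$ is finitely generated, there is a map
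$P\to M$ from a free object such that $P\to Q$ is still surjective. The
surjection $\Psi(P)\to\Psi(Q)=\fu$ has a section. By Lemma \ref{ff}, so does
$P\to Q$, and therefore so does $M\to Q$. Thus $Q$ is projective.

By Lemma \ref{ff}, the counit $\fu\to\CC$ lifts to a non-zero map $Q\to\CO$,
which is surjective by Lemma \ref{simple}. So every free object $\CO\otimes N$
is a quotient of $Q\otimes N$. Now $Q\otimes N$ and $Q^{\oplus\dim N}$ are
direct summands of free objects, and their fibers are isomorphic by
\eqref{free}. By Lemma \ref{ff} they are isomorphic. Since the free objects
generate $\Cat$, so does $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{gener}}
What remains is the usual Morita argument. By Proposition \ref{progen}, every
object of $\Cat$ is the cokernel of a map between direct sums of copies of $Q$.
Consider the map
$$\Hom_\Cat(M',M)\to\Hom_\fu(\Psi(M'),\Psi(M)).$$
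It is bijective for $M'=M=Q$, by Lemma \ref{ff}. For $M'=Q$, both sides
preserve cokernels and direct sums in $M$, because $Q$ is projective and
finitely generated. So the map is bijective for $M'=Q$ and all $M$. For fixed
$M$, both sides turn cokernels and direct sums in $M'$ into kernels and
products. So the map is always bijective.

Every $\fu$-module is the cokernel of a map between direct sums of copies of
$\Psi(Q)$. This map lifts to $\Cat$, so $\Psi$ is essentially surjective.

If $M$ is finitely generated over $\CO$, then $M/\m M$ is finite-dimensional.
Conversely, a surjection $\fu^{\oplus n}\to\Psi(M)$ corresponds under the
equivalence to a surjection $Q^{\oplus n}\to M$, and then $M$ is finitely
generated. \qed

\subsection{Conditions (A) and (B) for quantum groups} \label{verify}
Take $\U=\U_\ell$ and $\fu=\fu_\ell$. The modules $\Fr^*(V)$ are
$\fu_\ell$-trivial by construction. Proposition \ref{normal} below therefore
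gives both (A) and the equality $\CO=\Og$. Proposition \ref{summand} is (B).
Together they reduce Theorem \ref{main} to Theorem \ref{gener}.

\begin{prop} \label{normal}
For $N\in\U_\ell\fmod$, the subspace $N^{\fu_\ell}$ is a $\U_\ell$-submodule of
the form $\Fr^*(V)$.
\end{prop}

\begin{proof}
The space $N^{\fu_\ell}$ is spanned by the weight vectors that have weight in
$\phi(Y)$ and are killed by all $E_j$ and $F_j$. Let $n$ be such a vector, of
weight $\phi(\mu)$. For $0<s<\ell_i$, the elements $E_i^{(s)}$ and $F_i^{(s)}$
are multiples of $E_i^s$ and $F_i^s$, so they kill $n$.

The vector $E_i^{(\ell_i)}n$ has weight $\phi(\mu+\check\alpha_i)$. It is
killed by $E_i$ and by $F_j$ for $j\neq i$, since these commute with
$E_i^{(\ell_i)}$. It is killed by $F_i$, by Sect.~\ref{big}(a) with
$a=\ell_i$, $b=1$. It is killed by $E_j$ for $j\neq i$, by Sect.~\ref{big}(b)
with $m=\ell_i$: every term other than $E_jE_i^{(\ell_i)}$ kills $n$. The same
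reasoning applies to $F_i^{(\ell_i)}n$. Hence $N^{\fu_\ell}$ is a submodule.

Now apply Sect.~\ref{big}(a) to $n$ with $a=b=\ell_i$, and put
$k=\langle\mu,\alpha_i\rangle$. Only the terms $t=0$ and $t=\ell_i$ survive, so
$$[E_i^{(\ell_i)},F_i^{(\ell_i)}]\,n=\qbin{\ell_ik}{\ell_i}_{\zeta_i}n
=(-1)^{\ell_i(k-1)}k\,n.$$
For the last equality, write the binomial as the product of the ratios of
quantum integers $[\ell_i(k-1)+s]/[s]$, $1\le s\le\ell_i$. At $\zeta_i$ the
ratio equals $(-1)^{k-1}$ for $s<\ell_i$, and $(-1)^{k-1}k$ for $s=\ell_i$.

Thus \eqref{chev} holds on the $Y$-graded space $V=N^{\fu_\ell}$. In other
words, the operators $e_i,f_i$ defined on $V$ by the formulas of
Sect.~\ref{frob} satisfy $[e_i,f_j]=\delta_{ij}h_i$, where $h_i$ acts on
$V_\mu$ by $\langle\mu,\alpha_i\rangle$. The Serre relations follow from
$\dim V<\infty$. Indeed, for $j\ne i$ the element $e_j\in\on{End}(V)$ is killed
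by $\on{ad}f_i$ and has weight $a_{ji}$ for the $i$-th $\mathfrak{sl}_2$-triple,
so $(\on{ad}e_i)^{1-a_{ji}}e_j=0$. The case of $f_j$ is symmetric. So $V$ is a
$\check{\mathfrak g}$-module with weights in $Y$, that is, a $\check G$-module,
and $N^{\fu_\ell}=\Fr^*(V)$.
\end{proof}

\begin{prop} \label{summand}
The regular $\fu_\ell$-module is a direct summand of the restriction of some
$N_0\in\U_\ell\fmod$.
\end{prop}

\begin{proof}
Let $Z'\subset T$ be the finite group generated by $Z$ and the $K_i$. Let
$\fu'\supset\fu_\ell$ be the Hopf subalgebra generated by $Z'$ and the
$E_i,F_i$. Choose bases $\{y_a\}$ of $\fu^-$ and $\{x_b\}$ of $\fu^+$
consisting of weight vectors. The elements $y_ax_bK_t$, $t\in Z'$, span $\fu'$,
so $\fu'$ is finite-dimensional. We will construct embeddings
$\fu_\ell\subset\fu'\hookrightarrow N_0$ and split both of them.

\smallskip
For each character $\chi$ of $Z'$, choose dominant weights $\lambda,\nu$ with
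$(\nu-\lambda)|_{Z'}=\chi$. By Sect.~\ref{big}(c), we may take them so large
that the vectors $x_b\xi_\lambda$ are linearly independent, and so are the
vectors $y_a\eta_\nu$. Put
$n_\chi=\xi_\lambda\otimes\eta_\nu\in\W'(\lambda)\otimes\W(\nu)$. The formulas
for $\Delta$ give
$$y_ax_b\,n_\chi=y_a(x_b\xi_\lambda\otimes\eta_\nu)
=x_b\xi_\lambda\otimes y_a\eta_\nu+\cdots,$$
where in each omitted term the second factor has strictly higher weight than
$y_a\eta_\nu$. Hence the vectors $y_ax_b\,n_\chi$ are linearly independent.

Let $N_0$ be the direct sum of these modules over all $\chi$, and let
$n=\sum n_\chi$. Suppose that $\sum y_ax_bc_{ab}$ kills $n$, where the $c_{ab}$
lie in the group algebra of $Z'$. Then $\chi(c_{ab})=0$ for all $\chi$, so
$c_{ab}=0$. Therefore the elements $y_ax_bK_t$ form a basis of $\fu'$, and
$z\mapsto zn$ embeds $\fu'$ into $N_0$.

\smallskip
This embedding splits, because $\fu'$ is injective as a module over itself. To
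see this, take any finite-dimensional injective $\fu'$-module $J\ne0$. The
functor $\fu'\otimes(-)$ has an exact left adjoint, given by tensoring with the
dual module, so $\fu'\otimes J$ is injective. By \eqref{free}, applied to the
Hopf algebra $\fu'$, it is a direct sum of copies of $\fu'$.

\smallskip
Finally, we have $K_i^2\in Z$ and
$$(K_iE_i)F_j-\zeta_i^{-a_{ij}}F_j(K_iE_i)
=\delta_{ij}\frac{K_i^2-1}{\zeta_i-\zeta_i^{-1}}.$$
So $\fu_\ell$ is the span of the elements $y_ax_bK_t$ with $t\in t_bZ$, where
$t_b=\prod K_i^{n_i}$ if $x_b$ has weight $\sum n_i\alpha_i$. Comparing with
the basis of $\fu'$, we get $\fu'=\bigoplus_{t\in Z'/Z}\fu_\ell K_t$. Thus
$\fu_\ell$ is a direct summand of $\fu'$, and hence of $N_0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences of the equivalence}

\subsection{Induction and the function algebra}
Let $\Res$ be the restriction functor from $\Ag$-comodules to $\fu_\ell\Mod$,
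and let $\Ind$ be its right adjoint. The following statements are established
in \cite{AG} on the way to Theorem \ref{main}. They can now be read off from it.

\begin{cor}
{\em(1)} The functor $\Ind$ is the composition of $\Psi^{-1}$ with the functor
that forgets the $\Og$-action. In particular, it is exact and faithful.

\smallskip
\noindent{\em(2)} The restriction map $\Ag\to\ag$ is surjective, with kernel
$\m\Ag$.
\end{cor}

\begin{proof}
We have $\Res(N)=\Psi(\Og\otimes N)$, and $\Og\otimes(-)$ is left adjoint to
the forgetful functor. Passing to right adjoints gives (1).

For (2), let $M\in\Catg$. Evaluation at $1$ identifies $\U_\ell$-linear maps
$M\to\Ag$ with linear functionals on $M$. Such a map is $\Og$-linear exactly
when its functional kills $\m M$. Hence
$$\Hom_{\fu_\ell}(\Psi(M),\Psi(\Ag))=\Hom_{\Catg}(M,\Ag)=\Psi(M)^*
=\Hom_{\fu_\ell}(\Psi(M),\ag).$$
The composite is induced by the restriction map $\Ag/\m\Ag\to\ag$. Since $\Psi$
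is essentially surjective, this map is an isomorphism by Yoneda's lemma.
\end{proof}

\end{document}
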